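\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{A short proof of the shape theorem for internal DLA\\ with uniform starting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grow a subset of $\bbZ^d$ by repeatedly starting a random walk at a uniformly chosen site of the set and adding the site at which the walk exits. Benjamini, Duminil-Copin, Kozma and Lucas proved that this set is asymptotically a Euclidean ball, with a polynomially small relative error. We give a short and elementary proof, with explicit exponents, by following the moment of inertia of the set.
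\end{abstract}

\section{Introduction}

\subsection{History and motivation}

In internal diffusion-limited aggregation (IDLA), random walks leave the origin one at a time, and each settles at the first vacant site it finds. Lawler, Bramson and Griffeath \cite{LBG} showed that on $\bbZ^d$ the occupied set is asymptotically a Euclidean ball. The error in the radius is at most logarithmic, by the work of Asselah and Gaudilli\`ere \cite{AG1,AG2} and of Jerison, Levine and Sheffield \cite{JLS1,JLS2}.

Benjamini, Duminil-Copin, Kozma and Lucas \cite{BDKL} considered the variant, called uIDLA, in which each walk starts at a uniformly chosen occupied site. The source of particles now depends on the aggregate, but they proved that the limit shape is still a ball. Theirs is the only earlier proof we know of. It couples uIDLA with IDLA by means of the abelian property, Harnack's inequality and the shape theorem for the divisible sandpile. It then adapts the fluctuation estimates of \cite{AG1}, studies first passage percolation on a genealogical tree, and improves a rough inner bound along a sequence of scales.

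The proof given here needs none of these tools, and no result about IDLA. It rests on the fact that the ball solves two extremal problems among sets of a given volume. It \emph{maximizes} the mean exit time from a uniform starting point, so the moment of inertia $\sum|x|^2$ of the aggregate grows no faster than that of a ball. It also \emph{minimizes} the moment of inertia. Hence the aggregate differs from a ball by a set of small volume. It remains to exclude small holes and thin tentacles, and each of these takes one supermartingale.

The closest precedent is the work of Levine and Peres \cite{LP} on rotor-router aggregation, and the idea of combining the moment of inertia with an isoperimetric inequality for exit times is theirs. They bound the \emph{maximal} expected exit time, using a coupling with Brownian motion. We need the \emph{average} one, that is, a lattice form of Saint-Venant's inequality for torsional rigidity, which P\'olya \cite{Pol} proved in the continuum. We obtain it directly from the Knothe map \cite{Kno}, imitating Gromov's proof of the isoperimetric inequality \cite{Gro}; see \cite{CNV} for the analogous proof of Sobolev inequalities. In the inner bound we test the aggregate against a Green function with its pole at the site to be filled. This device goes back to \cite{LBG}, and its martingale form to \cite{JLS1,JLS2}. In the outer bound we use, as do \cite{BDKL,DLYY,JLS1}, that a walk is unlikely to cross a sparsely occupied annulus.

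\subsection{The model and the main theorem}

Let $\xi$ be simple random walk on $\bbZ^d$, with law $\bbP_x$ when started from $x$. For a finite set $A$, let $\tau_A=\min\{t\ge0:\xi(t)\notin A\}$.

\paragraph{IDLA with uniform starting points}
Set $A_1=\{0\}$. Given $A_1,\dots,A_k$, run a fresh random walk from a uniformly chosen site of $A_k$. Let $Z_{k+1}$ be the first site outside $A_k$ that it visits, and put $A_{k+1}=A_k\cup\{Z_{k+1}\}$. Thus $|A_k|=k$.

\medskip
Write $B[n]=\{x\in\bbZ^d:|x|\le n\}$, where $|x|$ is the Euclidean norm, and $b_n=|B[n]|$.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There is a constant $C=C(d)$ such that almost surely, for all large $n$,
\[
B\big[n(1-Cn^{-1/(7d)})\big]\subseteq A_{b_n}\subseteq B\big[n(1+Cn^{-1/(5d)})\big].
\]
\end{theorem}

\paragraph{Remarks}
This is Theorem 1.1 of \cite{BDKL}, with explicit values for its two exponents. We have not optimized them. Since $A_{b_n}$ increases with $n$, it is enough to treat integer $n$, and we do so from now on.

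\subsection{Structure of the paper}

Section~\ref{sec:lemmas} proves three lemmas about a single walk in a fixed set. Section~\ref{sec:volume} uses the first to bound the volume of the symmetric difference $A_{b_n}\triangle B[n]$. Section~\ref{sec:proof} turns this into the inner bound with the second lemma, and into the outer bound with the third.

\paragraph{Further notation}
Constants $c,C>0$ depend only on $d$, and unnumbered ones may change from line to line. The volume of the unit ball of $\bbR^d$ is $\omega$, so that $b_n=\omega n^d+O(n^{d-1})$. We write $x\sim y$ for neighbouring sites. For a function $f$ and a finite set $S$, we abbreviate
\[
f(S)=\sum_{x\in S}f(x).
\]
With $\cF_k=\sigma(A_1,\dots,A_k)$, the definition of the model reads
\begin{equation}\label{eq:step}
\bbE\big[f(Z_{k+1})\mid\cF_k\big]=\frac1k\sum_{x\in A_k}\bbE_x f(\xi(\tau_{A_k})).
\end{equation}
The proof consists in applying this identity to three functions $f$.

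\section{Random walk lemmas}\label{sec:lemmas}

We use two standard facts. First, $|\xi(t)|^2-t$ is a martingale, so for finite $A$,
\begin{equation}\label{eq:square}
\bbE_x|\xi(\tau_A)|^2=|x|^2+\bbE_x\tau_A .
\end{equation}
Second, $\bbP_x(\xi(t)=y)\le Ct^{-d/2}$ for all $x,y$ and $t\ge1$ \cite[Chapter 2]{LL}. Summing over $y$ in a finite set $S$, and using $p\le p^{2/d}$ for $p\in[0,1]$, we get
\begin{equation}\label{eq:heat}
\bbP_x(\xi(t)\in S)\le C_0|S|^{2/d}/t .
\end{equation}

The first lemma is the lattice Saint-Venant inequality. Its leading constant matters: it is the one attained by large balls.

\begin{lemma}\label{lem:SV}
Let $A\subset\bbZ^d$ be finite and non-empty, and define $r$ by $|A|=\omega r^d$. Then
\[
\frac1{|A|}\sum_{x\in A}\bbE_x\tau_A\le\frac{2}{d+2}\,r^2+4r .
\]
\end{lemma}

\begin{proof}
The function $u(x)=\bbE_x\tau_A$ vanishes off $A$ and satisfies $\sum_{y\sim x}(u(x)-u(y))=2d$ for $x\in A$. Sum this equation over $A$, first as it stands and then multiplied by $u(x)$. This gives
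\begin{equation}\label{eq:flux}
\sum_{x\in A}\ \sum_{y\notin A,\;y\sim x}u(x)=2d\,|A|,
\qquad
\sum_{\text{edges }\{x,y\}}(u(x)-u(y))^2=2d\,u(A).
\end{equation}
Let $\Omega$ be the union of the open cubes $x+(0,1)^d$, $x\in A$, and let $\bar u$ equal $u(x)$ on the cube of $x$.

We recall the Knothe map $\Phi$ from $\Omega$ to the ball $\{y\in\bbR^d:|y|<r\}$, which has the same volume. For a uniform point of $\Omega$, let $F_i$ be the conditional distribution function of the $i$th coordinate given the earlier ones. Define $H_i$ in the same way for the ball. For $y\in\Omega$, define $\Phi_1(y),\dots,\Phi_d(y)$ successively by
\[
H_i\big(\Phi_i(y)\mid\Phi_1(y),\dots,\Phi_{i-1}(y)\big)=F_i(y_i\mid y_1,\dots,y_{i-1}).
\]
On each cube the right side is an affine function of $y_i$ with values in $(0,1)$, so $\Phi$ is well defined and smooth there. By construction, $\Phi_i$ depends only on $y_1,\dots,y_i$ and increases with $y_i$, and $\Phi$ sends a uniform point of $\Omega$ to a uniform point of the ball. Differentiating in $y_i$ shows that $\partial_i\Phi_i$ is the ratio of the two conditional densities. So $\prod_i\partial_i\Phi_i$ is the ratio of the two uniform densities, which is $1$. With the inequality of arithmetic and geometric means, we obtain
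\begin{equation}\label{eq:knothe}
\sum_{i=1}^d\partial_i\Phi_i\ge d,\qquad |\Phi|\le r,\qquad\int_\Omega|\Phi|^2=\frac d{d+2}\,r^2|A| .
\end{equation}

Now sum by parts along a line parallel to the $i$th axis. Consider a maximal run of consecutive cubes of $\Omega$ on this line. It occupies the intervals $(j,j+1)$ for $a\le j<b$, on which $\bar u$ takes values $u_j$. Let $\phi$ be the restriction of $\Phi_i$ to the run, extended to a non-decreasing function from $[a,b]$ to $[-r,r]$. Then
\begin{align*}
\int_a^b\bar u\,\phi'
&\le\sum_{a\le j<b}u_j\big(\phi(j+1)-\phi(j)\big)\\
&=u_{b-1}\phi(b)-u_a\phi(a)+\sum_{a<j<b}(u_{j-1}-u_j)\phi(j)\\
&\le r(u_a+u_{b-1})+\frac14\sum_{a<j<b}(u_{j-1}-u_j)^2+\sum_{a<j<b}\phi(j)^2 .
\end{align*}
The last sum is at most $\int_a^b\phi^2$. Indeed, $\phi^2\ge\phi(j)^2$ on $(j,j+1)$ if $\phi(j)\ge0$ and on $(j-1,j)$ if $\phi(j)<0$, and these intervals are disjoint because $\phi$ is non-decreasing.

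Sum over the runs, integrate over the lines and sum over $i$. By \eqref{eq:flux} and \eqref{eq:knothe},
\[
d\,u(A)\le\int_\Omega\bar u\sum_{i=1}^d\partial_i\Phi_i\le 2dr|A|+\frac d2\,u(A)+\frac d{d+2}\,r^2|A| .
\]
Rearranging proves the lemma.
\end{proof}

The next lemma says that the walk spends little time in a small set. Let $G_D(x,y)$ be the expected number of visits to $y$ strictly before $\tau_D$ by a walk started at $x$. Recall that $G_D(x,y)=G_D(y,x)$.

\begin{lemma}\label{lem:green}
If $n\ge2$ and $S\subseteq D\subseteq B[n]$, then $\sum_{y\in S}G_D(x,y)\le C|S|^{2/d}\log n$ for every $x$.
\end{lemma}

\begin{proof}
Assume $S\ne\emptyset$, and let $M<\infty$ be the maximum of the sum over $x$. Put $t=\lceil2C_0b_n^{2/d}\rceil\le Cn^2$. By \eqref{eq:heat}, the walk is in $D$ at time $t$ with probability at most $1/2$. The Markov property at time $t$, and \eqref{eq:heat} again, give
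\[
M\le1+\sum_{s=1}^{t-1}\frac{C_0|S|^{2/d}}s+\frac M2 .\qedhere
\]
\end{proof}

The last lemma says that the walk cannot travel far inside a small set. It is an exponential moment version of the crossing estimate \cite[Lemma 2.5]{BDKL}, which we prove directly from \eqref{eq:heat}.

\begin{lemma}\label{lem:cross}
There is a constant $C_1$ with the following property. Let $n,w\ge1$, put $L=C_1w$, and define the level of a site by $\ell(x)=\lceil(|x|-n)^+/L\rceil$. If $|A\setminus B[n]|\le w^d$, then for every $x$,
\[
\bbE_x\,2^{\ell(\xi(\tau_A))}\le10\cdot2^{\ell(x)} .
\]
\end{lemma}

\begin{proof}
Let $t=\lceil8C_0w^2\rceil$, and choose $C_1$ so that $L\ge1+\sqrt{8t}$ for all $w\ge1$. The level changes by at most one at each step. For $i\ge\ell(x)+2$, let $\sigma_i$ be the first time the walk reaches level $i$, so that
\[
n+(i-1)L<|\xi(\sigma_i)|\le n+(i-1)L+1 .
\]
Condition on the walk up to time $\sigma_i$. By Doob's inequality, it moves farther than $L-1$ from $\xi(\sigma_i)$ during the next $t$ steps with probability at most $t/(L-1)^2\le1/8$. By \eqref{eq:heat}, it is in $A\setminus B[n]$ at time $\sigma_i+t$ with probability at most $1/8$. If neither happens, its norm stays in $(n,n+iL]$ during these steps, and it is outside $A$ at their end. In that case it has left $A$ before reaching level $i+1$.

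Hence $\bbP_x(\sigma_{i+1}\le\tau_A)\le\frac14\bbP_x(\sigma_i\le\tau_A)$. So for $j\ge0$, the exit site has level $\ell(x)+2+j$ with probability at most $4^{-j}$, and
\[
\bbE_x\,2^{\ell(\xi(\tau_A))-\ell(x)}\le2+\sum_{j\ge0}2^{2+j}\,4^{-j}=10 .\qedhere
\]
\end{proof}

\section{Closeness to the Euclidean ball in volume}\label{sec:volume}

Our first test function is $q(x)=|x|^2$, for which $q(A)$ is the moment of inertia of $A$.

\begin{lemma}\label{lem:inertia}
For every $n\ge1$, we have $\bbE\,q(A_{b_n})\le q(B[n])+Cn^{d+1}$.
\end{lemma}

\begin{proof}
Let $v_k=\bbE\,q(A_k)/k$ and $r_s=(s/\omega)^{1/d}$. By \eqref{eq:step}, \eqref{eq:square} and Lemma~\ref{lem:SV},
\[
(k+1)v_{k+1}-kv_k=\bbE\,q(Z_{k+1})\le v_k+\frac2{d+2}\,r_k^2+4r_k .
\]
Subtract $v_k$, divide by $k+1$ and sum. Since $v_1=0$,
\[
v_k\le\sum_{j=1}^{k-1}\frac1{j+1}\Big(\frac{2r_j^2}{d+2}+4r_j\Big)
\le\int_0^k\Big(\frac{2r_s^2}{d+2}+4r_s\Big)\frac{ds}s
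=\frac d{d+2}\,r_k^2+4d\,r_k .
\]
For $k=b_n$ we have $r_k=n+O(1)$. The lemma follows, because comparison with an integral gives $q(B[n])=\frac d{d+2}n^2b_n+O(n^{d+1})$.
\end{proof}

A set whose moment of inertia is this close to the minimum must nearly coincide with the ball.

\begin{proposition}\label{prop:volume}
There is a constant $C_2\ge1$ such that almost surely the event
\[
\cE_n=\big\{|A_{b_n}\triangle B[n]|\le C_2\,n^{d-1/4}\big\}
\]
holds for all large $n$.
\end{proposition}

\begin{proof}
Since $A_{b_n}$ and $B[n]$ have the same cardinality,
\[
W_n:=q(A_{b_n})-q(B[n])=\sum_{x\in A_{b_n}\triangle B[n]}\big||x|^2-n^2\big|\ \ge0 .
\]
At most $Cn^{d-1/4}$ sites satisfy $||x|-n|\le n^{3/4}$, and every other site in the sum contributes at least $n^{7/4}$. Therefore
\[
|A_{b_n}\triangle B[n]|\le Cn^{d-1/4}+n^{-7/4}W_n .
\]
Lemma~\ref{lem:inertia} and Markov's inequality give $\bbP(W_n>n^{d+3/2})\le Cn^{-1/2}$, which is summable over fourth powers $n$. The Borel--Cantelli lemma thus proves the claim along fourth powers.

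For general $n$, let $n'$ be the largest fourth power not exceeding $n$, so that $n-n'\le Cn^{3/4}$. In passing from $n'$ to $n$, the aggregate and the ball each gain $b_n-b_{n'}\le Cn^{d-1/4}$ sites. This only changes the constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Inner bound}

Let $h$ be subharmonic away from a site $z$. As long as $z$ is vacant, \eqref{eq:step} forces $h(A_k)$ to keep growing. But $h(A_k)$ has no room to grow if the support of $h$ is already almost full, so $z$ must soon be occupied. The next lemma makes this precise.

\begin{lemma}\label{lem:hole}
Let $D$ be a finite set and $z\in D$, and let $h(x)$ be the probability that a walk from $x$ visits $z$ before $\tau_D$. Then for $1\le m\le N$,
\[
\bbP(z\notin A_N\mid\cF_m)\le\exp\Big(2h(D\setminus A_m)-\frac{N-m}{2N}\,h(D)\Big).
\]
\end{lemma}

\begin{proof}
The function $h$ takes values in $[0,1]$, vanishes off $D$ and is harmonic on $D\setminus\{z\}$. It is therefore subharmonic at every site other than $z$. Let $m\le k<N$. On the event $\{z\notin A_k\}$, optional stopping gives $\bbE_xh(\xi(\tau_{A_k}))\ge h(x)$, so by \eqref{eq:step},
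\[
\bbE[h(Z_{k+1})\mid\cF_k]\ge\frac{h(A_k)}k\ge\frac{h(A_m)}N .
\]
Since $e^{-s}\le1-s/2$ for $s\in[0,1]$, on the same event we have
\[
\bbE\big[e^{-h(Z_{k+1})}\mid\cF_k\big]\le e^{-h(A_m)/(2N)} .
\]
The events $\{z\notin A_k\}$ decrease with $k$, so successive conditioning yields
\[
\bbE\big[e^{-h(A_N\setminus A_m)}\mathbf 1_{\{z\notin A_N\}}\mid\cF_m\big]\le\exp\Big(-\frac{N-m}{2N}\,h(A_m)\Big).
\]
To conclude, note that $h(A_N\setminus A_m)$ is at most the $\cF_m$-measurable quantity $h(D\setminus A_m)$, and that $h(A_m)=h(D)-h(D\setminus A_m)$.
\end{proof}

\begin{proposition}\label{prop:inner}
Let $\rho=\lceil n^{1-1/(7d)}\rceil$. Almost surely, $B[n-2\rho]\subseteq A_{b_n}$ for all large $n$.
\end{proposition}

\begin{proof}
Take $n$ large, $m=b_{n-\rho}$ and $N=b_n$, so that $(N-m)/N\ge c\rho/n$. Fix $z\in B[n-2\rho]$, and apply Lemma~\ref{lem:hole} to the ball $D=z+B[\rho]\subseteq B[n-\rho]$.

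Put $\gamma=G_D(z,z)$. The strong Markov property and the symmetry of $G_D$ give $\gamma h(x)=G_D(z,x)$. Hence, by \eqref{eq:square},
\[
\gamma\,h(D)=\bbE_0\tau_{B[\rho]}\ge\rho^2 .
\]
On the event $\cE_{n-\rho}$, which belongs to $\cF_m$, we have $|D\setminus A_m|\le C_2n^{d-1/4}$. Lemma~\ref{lem:green}, applied to $S=D\setminus A_m$ and to $S=\{z\}$, then gives
\[
\gamma\,h(D\setminus A_m)\le Cn^{2-1/(2d)}\log n,\qquad\gamma\le C\log n .
\]
Since $\rho^3/n\ge n^{2-3/(7d)}$ and $3/7<1/2$, on $\cE_{n-\rho}$ we obtain, for large $n$,
\[
\bbP(z\notin A_N\mid\cF_m)\le\exp\Big(\frac{Cn^{2-1/(2d)}\log n-c\,n^{2-3/(7d)}}{\gamma}\Big)\le e^{-n}.
\]
A union bound over $z$ shows that $\bbP(\cE_{n-\rho}\text{ and }B[n-2\rho]\not\subseteq A_{b_n})\le b_ne^{-n}$, which is summable. The Borel--Cantelli lemma and Proposition~\ref{prop:volume} finish the proof.
\end{proof}

\subsection{Outer bound}

Our last test function is the exponential of the level. The computation below, which resembles the usual first moment bound on the height of a random recursive tree, takes the place of the genealogical construction of \cite{BDKL}.

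\begin{proposition}\label{prop:outer}
Almost surely, $A_{b_n}\subseteq B[n+Cn^{1-1/(4d)}\log n]$ for all large $n$.
\end{proposition}

\begin{proof}
Fix $n$, let $N=b_n$, and define $w$ by $w^d=C_2n^{d-1/4}$. Take $L$ and $\ell$ from Lemma~\ref{lem:cross}, and put $f=2^\ell$. The events $\cG_k=\{|A_k\setminus B[n]|\le w^d\}$ decrease with $k$, and $\cE_n\subseteq\cG_N$. By \eqref{eq:step} and Lemma~\ref{lem:cross},
\[
\bbE\big[f(A_{k+1})\mathbf 1_{\cG_{k+1}}\big]
\le\bbE\big[\big(f(A_k)+f(Z_{k+1})\big)\mathbf 1_{\cG_k}\big]
\le\Big(1+\frac{10}k\Big)\bbE\big[f(A_k)\mathbf 1_{\cG_k}\big].
\]
As $f(A_1)=1$ and $1+10/k\le(1+1/k)^{10}$, it follows that $\bbE[f(A_N)\mathbf 1_{\cE_n}]\le N^{10}$. Markov's inequality gives
\[
\bbP\big(\cE_n\text{ and }f(A_N)>N^{12}\big)\le b_n^{-2},
\]
which is summable. By the Borel--Cantelli lemma and Proposition~\ref{prop:volume}, almost surely $f(A_N)\le N^{12}$ for all large $n$. Every $x\in A_N$ then has $\ell(x)\le12\log_2N$, and so
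\[
|x|\le n+12L\log_2N\le n+Cn^{1-1/(4d)}\log n .\qedhere
\]
\end{proof}

Propositions~\ref{prop:inner} and~\ref{prop:outer} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AG1} A.~Asselah and A.~Gaudilli\`ere, From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models, \emph{Ann. Probab.} 41 (2013), 1115--1159.

\bibitem{AG2} A.~Asselah and A.~Gaudilli\`ere, Sublogarithmic fluctuations for internal DLA, \emph{Ann. Probab.} 41 (2013), 1160--1179.

\bibitem{BDKL} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and C.~Lucas, Internal diffusion-limited aggregation with uniform starting points, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 391--404; arXiv:1707.03241.

\bibitem{CNV} D.~Cordero-Erausquin, B.~Nazaret and C.~Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182 (2004), 307--332.

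\bibitem{DLYY} H.~Duminil-Copin, C.~Lucas, A.~Yadin and A.~Yehudayoff, Containing internal diffusion limited aggregation, \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{Gro} M.~Gromov, Isoperimetric inequalities in Riemannian manifolds, Appendix I in V.~Milman and G.~Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{JLS1} D.~Jerison, L.~Levine and S.~Sheffield, Logarithmic fluctuations for internal DLA, \emph{J. Amer. Math. Soc.} 25 (2012), 271--301.

\bibitem{JLS2} D.~Jerison, L.~Levine and S.~Sheffield, Internal DLA in higher dimensions, \emph{Electron. J. Probab.} 18 (2013), no.~98.

\bibitem{Kno} H.~Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} 4 (1957), 39--52.

\bibitem{LBG} G.~Lawler, M.~Bramson and D.~Griffeath, Internal diffusion limited aggregation, \emph{Ann. Probab.} 20 (1992), 2117--2140.

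\bibitem{LL} G.~Lawler and V.~Limic, \emph{Random Walk: A Modern Introduction}, Cambridge University Press, 2010.

\bibitem{LP} L.~Levine and Y.~Peres, Spherical asymptotics for the rotor-router model in $\bbZ^d$, \emph{Indiana Univ. Math. J.} 57 (2008); arXiv:math/0503251.

\bibitem{Pol} G.~P\'olya, Torsional rigidity, principal frequency, electrostatic capacity and symmetrization, \emph{Quart. Appl. Math.} 6 (1948), 267--277.

\end{thebibliography}

\end{document}
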